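\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}[thm]{Main Theorem}

\begin{document}

\title[A SHORT PROOF OF KATO'S RECONSTRUCTION THEOREM]{A short proof of Kato's reconstruction theorem for one-sided dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Takens' reconstruction theorem, one-sided dynamical systems, trajectory-embedding, topological dimension, 0-dimensional maps, Baire category}
\subjclass[2010]{Primary 37C45; Secondary 37M10, 54H20, 54F45}

\maketitle
{\bf Abstract.} Kato extended Takens' reconstruction theorem to non-invertible maps $T$ on a large class of $d$-dimensional compact metric spaces $X$. For a generic pair $(T,f)$ with $f:X\to\R$, two orbits that give the same value of $f$ at $2d+1$ different times must merge. We give a short proof of the full theorem from textbook dimension theory. The dynamical general position lemma behind the original proof is replaced by an induction of $d+1$ steps, which pulls a zero set back along an orbit and lowers its dimension at each step. Since only preimages have to be controlled, the proof works for every 0-dimensional map with at most 0-dimensional set of periodic points. The map need not be doubly 0-dimensional.

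\section{Introduction}

In what follows, $X$ is a nonempty compact metric space with metric $\rho$, a map is a continuous function, and $\N=\{0,1,2,\dots\}$. A {\it one-sided dynamical system} is a pair $(X,T)$, where $T:X\to X$ is a map that need not be injective or surjective.

Takens \cite{Tak81} showed that, for a generic diffeomorphism $T$ of a compact $d$-manifold and a generic smooth function $f$, the numbers $f(x),fT(x),\dots,fT^{2d}(x)$ determine $x$. For smooth endomorphisms he showed that they generically determine $T^{2d}(x)$ \cite{Tak02}. Topological embedding theorems for invertible systems begin with Jaworski \cite{Jaw74}; see \cite{Gut16,GLM,Shi26} for later results. Non-invertible maps of compact metric spaces were treated by Kato \cite{Kat21,Kat20}. The core of his main theorem is the following statement, whose terms are recalled below.

\begin{thm}{\rm (Kato \cite[Main Theorem 5.4]{Kat20})}
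Let $\dim X=d<\infty$, and let $X$ belong to the class 0-$\mathcal{DCR}$. For a generic pair $(T,f)\in C(X,X)\times C(X,\R)$ and every $S\subset\N$ with $2d+1$ elements, the map $x\mapsto (fT^j(x))_{j\in S}$ is a trajectory-embedding.
\end{thm}

The difficulty is to cut $X$ into small pieces in such a way that each orbit segment meets the cuts at most $d$ times. Kato calls this the trajectory-separation property. He obtains it in \cite[Lemma 5.2]{Kat20} by adapting the proof of a general position lemma of Kato and Matsumoto \cite[Lemma 3.11]{KM20}, which belongs to a line of work started by Kulesza \cite{Kul95} and Lindenstrauss \cite{Lin95}. The lemma is stated for doubly 0-dimensional maps. To apply it, Kato perturbs $T$ twice and uses the upper semi-continuity of the chain recurrent set.

We take the cuts to be the zero sets of finitely many generic functions. Baire's theorem then allows us to consider only one set of $d+1$ times, and only one small set of starting points. There we work from the last time back to the first. A perturbation lowers the dimension of the zero set by one, and taking a preimage does not raise it, so after $d+1$ steps nothing is left. This is Lemma \ref{lem:orbit}. It needs only conditions that a generic $T$ satisfies, so the two-stage perturbation of $T$ disappears as well. The complete theorem is Main Theorem \ref{main}, and Corollary \ref{cor:fixed} is a version for a fixed map. No result of \cite{Kat20,Kat21,KM20} is used in the proofs.

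Several ingredients are borrowed. The passage from the cuts to an observable, by a step function and the count $2d+1>d+d$, is Kato's \cite{Kat20}; it is a form of the Kolmogorov--Ostrand counting argument. Generic functions whose zero sets are rarely visited by orbits appear in mean dimension theory \cite{Lin99}, \cite[Section 5]{GLT16}. Localizing to compact sets with disjoint iterates is standard in Jaworski-type theorems \cite{Gut16,GLM}. Lemmas \ref{lem:generic} and \ref{lem:zero} are known in substance, and we include their proofs. Our contribution is the proof of Lemma \ref{lem:orbit} and its use in place of the general position theory.

\section{Definitions and notations}

We write $\dim$ for covering dimension, with $\dim\emptyset=-1$. The spaces $C(X,X)$ and $C(X,\R^n)$ carry the uniform metric, $\R^n$ having the maximum norm. They are complete, so Baire's theorem applies to them and to their finite products.

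A map is {\it 0-dimensional} if all its fibers have dimension $\le 0$. A map $T:X\to X$ is {\it doubly 0-dimensional} if both $T^{-1}(A)$ and $T(A)$ have dimension $\le0$ for each closed 0-dimensional set $A\subset X$. Such a map is 0-dimensional, as one sees by taking $A$ to be a point. The set of periodic points is $P(T)=\bigcup_{p\ge1}\Fix(T^p)$. A point $x$ is {\it chain recurrent} if for each $\epsilon>0$ there are points $x=x_0,x_1,\dots,x_m=x$, $m\ge1$, with $\rho(T(x_i),x_{i+1})<\epsilon$ for $i<m$. These points form a set $CR(T)\supset P(T)$.

We use four classical facts about a compact metric space $A$; see \cite[Chapter 1]{Eng95}.

\begin{itemize}
\item[(D1)] (Separation theorem.) If $\dim A\le r$ with $r\ge0$, then any two disjoint closed subsets of $A$ have disjoint open neighborhoods $U,V$ with $\dim(A\setminus(U\cup V))\le r-1$.
\item[(D2)] (Subspace and sum theorems.) Subsets of $A$ have dimension $\le\dim A$. A countable union of closed subsets of dimension $\le r$ has dimension $\le r$.
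\item[(D3)] (Hurewicz's theorem.) A 0-dimensional map from $A$ to a compact metric space $B$ forces $\dim A\le\dim B$. Hence, if $T:X\to X$ is 0-dimensional, then $\dim T^{-j}(B)\le\dim B$ for all closed $B\subset X$ and $j\in\N$.
\item[(D4)] $\dim A\le0$ if and only if $A$ contains no continuum with more than one point.
\end{itemize}

We also use two facts of general topology. The first is Tietze's theorem applied to $G-F|A$.

\begin{itemize}
\item[(E)] Let $F\in C(X,\R^n)$, let $A\subset X$ be closed, and let $G\in C(A,\R^n)$ be within $\epsilon$ of $F|A$. Then $G$ has an extension to $X$ that is within $\epsilon$ of $F$. (``Within $\epsilon$'' means at distance $\le\epsilon$.)
\item[(P)] If $Q$ is compact, the projection $M\times Q\to M$ takes closed sets to closed sets.
\end{itemize}

\section{Reconstruction spaces}

The notions of this section come from \cite{Kat20,Kat21}. Let $\sigma$ be the shift on $\R^\N$. For $T\in C(X,X)$, $f\in C(X,\R)$ and $S\subset\N$, put
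$$I^S_{T,f}=(fT^j)_{j\in S}:X\to\R^S,\qquad I_{T,f}=I^{\N}_{T,f},\qquad \sigma_{T,f}=\sigma|I_{T,f}(X).$$
Thus $I_{T,f}T=\sigma I_{T,f}$.

\begin{defn}
The map $I^S_{T,f}$ is a {\em trajectory-embedding} if it separates every two points $x,y$ such that $T^j(x)\ne T^j(y)$ for all $j\in S$. For $\alpha>0$, it is an {\em $\alpha$ trajectory-embedding} if it separates every two points $x,y$ such that $\rho(T^j(x),T^j(y))\ge\alpha$ for all $j\in S$. The set of pairs $(T,f)$ with the latter property is denoted by $E(\alpha;S)$.
\end{defn}

Points $x,y$ are {\it trajectory-separated} if $T^j(x)\neq T^j(y)$ for all $j\in\N$. Otherwise their orbits are {\it eventually equivalent}, and $[O(T)]$ denotes the set of equivalence classes of orbits. The map $I_{T,f}$ induces a function $[O(T)]\to[O(\sigma_{T,f})]$. We write $I_{T,f}:[O(T)]\cong[O(\sigma_{T,f})]$ when this function is bijective.

A set is {\it $(n,\epsilon)$-separated} for $T$ if any two distinct points $x,y$ of it satisfy $\rho(T^j(x),T^j(y))\ge\epsilon$ for some $0\le j<n$. If $s_n(T,\epsilon)$ is the largest size of such a set, the topological entropy of $T$ is
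$$h(T)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log s_n(T,\epsilon).$$

\begin{defn}
$X$ is a {\em reconstruction space} if $I_{T,f}:[O(T)]\cong[O(\sigma_{T,f})]$ and $h(T)=h(\sigma_{T,f})$ hold on a dense $G_\delta$-set of pairs $(T,f)$.
\end{defn}

\section{Orbits and entropy under trajectory-embeddings}

The next statement is contained in \cite[Proposition 4.1]{Kat20}, where the entropy is computed by Bowen's inequality for factor maps. We count directly.

\begin{prop}\label{prop:conseq}
If $I^{\{0,\dots,k\}}_{T,f}$ is a trajectory-embedding for some $k\in\N$, then $I_{T,f}:[O(T)]\cong[O(\sigma_{T,f})]$ and $h(T)=h(\sigma_{T,f})$.
\end{prop}

\begin{proof}
Write $\Phi=I_{T,f}$. By hypothesis,
\begin{equation}\label{eq:merge}
\Phi(x)=\Phi(y)\ \Longrightarrow\ T^k(x)=T^k(y).
\end{equation}
The induced function on classes of orbits is clearly onto. It is injective because, by \eqref{eq:merge}, $\sigma^n\Phi(x)=\sigma^n\Phi(y)$ implies $T^{n+k}(x)=T^{n+k}(y)$.

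Entropy does not increase under factor maps, so $h(\sigma_{T,f})\le h(T)$. For the converse, fix a metric $\rho'$ on $\Phi(X)$ and let $\epsilon>0$. By \eqref{eq:merge} and compactness, there is $\delta>0$ such that $\rho(T^k(x),T^k(y))\ge\epsilon$ implies $\rho'(\Phi(x),\Phi(y))\ge\delta$. Cover $X$ by finitely many sets $B_1,\dots,B_N$ with $\diam T^j(B_i)<\epsilon$ for $0\le j<k$. Then $\Phi$ maps each $(n+k,\epsilon)$-separated subset of $B_i$ injectively onto an $(n,\delta)$-separated set. So $s_{n+k}(T,\epsilon)\le N s_n(\sigma_{T,f},\delta)$ for all $n$, and $h(T)\le h(\sigma_{T,f})$.
\end{proof}

\section{The reconstruction theorem}

\begin{defn}{\rm (\cite[Definition 5.1]{Kat20})}
$X$ belongs to the class 0-$\mathcal{DCR}$ if each of the following two sets is dense in $C(X,X)$: the set of doubly 0-dimensional maps, and the set of maps $T$ with $\dim CR(T)=0$.
\end{defn}

Let $\mathcal T(X)$ be the set of 0-dimensional maps $T:X\to X$ with $\dim P(T)\le0$. The class 0-$\mathcal{DCR}$ enters the proof only through the following lemma.

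\begin{lem}\label{lem:generic}{\rm (cf.\ \cite[Remark 2]{Kat20})}
If $X$ belongs to 0-$\mathcal{DCR}$, then $\mathcal T(X)$ is dense in $C(X,X)$.
\end{lem}

\begin{proof}
For $m\ge1$, the continua $K\subset X$ with $\diam K\ge1/m$ form a compact space $Q_m$ in the Hausdorff metric \cite[Chapter IV]{Nad92}. The conditions ``$T$ is constant on $K$'' and ``$T^p$ is the identity on $K$'' define closed subsets of $C(X,X)\times Q_m$, whose projections to $C(X,X)$ are closed by (P). By (D4) and (D2), it follows that the 0-dimensional maps form a $G_\delta$-set, and so do the maps with $\dim P(T)\le0$. Both sets are dense by hypothesis, and $\mathcal T(X)$ is their intersection.
\end{proof}

For a map $F=(F_1,\dots,F_n):A\to\R^n$, put
$$Z(F)=\{x\in A: F_i(x)=0\text{ for some }i\}.$$

\begin{lem}\label{lem:zero}
Let $A$ be a compact metric space with $\dim A\le r$, where $r\ge0$. Then the maps $F$ with $\dim Z(F)\le r-1$ are dense in $C(A,\R^n)$.
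\end{lem}

\begin{proof}
By (D2) we may treat each coordinate separately. Let $u\in C(A,\R)$ and $\epsilon>0$. By (D1), there are disjoint open sets $U\supset\{u\ge\epsilon\}$ and $V\supset\{u\le-\epsilon\}$ such that $L=A\setminus(U\cup V)$ has dimension $\le r-1$. Using distance functions, choose a map $w:A\to[-\epsilon,\epsilon]$ that is positive on $U$, negative on $V$ and zero on $L$. Then
$$\max\{u-\epsilon,0\}+\min\{u+\epsilon,0\}+w$$
is within $2\epsilon$ of $u$, and its zero set is $L$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:orbit}
Let $\dim X=d<\infty$, $T\in\mathcal T(X)$, $n\geq 1$ and $J=\{j_0<\dots<j_d\}\subset\N$. Then the maps $F$ with $\bigcap_{j\in J}T^{-j}(Z(F))=\emptyset$ form a dense open subset of $C(X,\R^n)$.
\end{lem}

\begin{proof}
For a compact set $K\subset X$, let
$$\mathcal G(K)=\Big\{F\in C(X,\R^n): K\cap\bigcap_{j\in J}T^{-j}(Z(F))=\emptyset\Big\}.$$
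This set is open by (P), and we must show that $\mathcal G(X)$ is dense. By Baire's theorem, it suffices to cover $X$ by countably many compact sets $K$ with $\mathcal G(K)$ dense. We use sets of two kinds:
\begin{itemize}
\item[(a)] $K=\{x:T^i(x)=T^j(x)\}$, where $i<j$ are in $J$;
\item[(b)] compact sets $K$ for which $T^{j_0}(K),\dots,T^{j_d}(K)$ are pairwise disjoint.
\end{itemize}
A point lying in no set of kind (a) has a neighborhood of kind (b). So countably many of these sets cover $X$.

In case (a), the compact set $T^i(K)\subset P(T)$ has dimension $\le0$. By Lemma \ref{lem:zero} and (E), the maps $F$ with $Z(F)\cap T^i(K)=\emptyset$ are dense, and they belong to $\mathcal G(K)$.

In case (b), fix $F\in C(X,\R^n)$ and $\epsilon>0$. For $r=d,d-1,\dots,0$ we choose a compact set $A_r\subset T^{j_r}(K)$ with $\dim A_r\le r$ and a map $G_r:A_r\to\R^n$. Start with $A_d=T^{j_d}(K)$. Given $A_r$, Lemma \ref{lem:zero} provides $G_r$ within $\epsilon$ of $F|A_r$ such that $\dim Z(G_r)\le r-1$. If $r\ge1$, put
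$$A_{r-1}=T^{j_{r-1}}(K)\cap T^{-(j_r-j_{r-1})}(Z(G_r)).$$
Then $\dim A_{r-1}\le r-1$ by (D3), so the induction continues. It ends with $Z(G_0)=\emptyset$.

The sets $A_r$ are disjoint. So by (E), the maps $G_r$ have a common extension $G:X\to\R^n$ within $\epsilon$ of $F$. Suppose that $x\in K$ and $T^{j_r}(x)\in Z(G)$ for all $r$. We have $T^{j_d}(x)\in A_d$. Whenever $T^{j_r}(x)\in A_r$, this point lies in $Z(G_r)$, and so $T^{j_{r-1}}(x)\in A_{r-1}$ if $r\ge1$. We arrive at $T^{j_0}(x)\in Z(G_0)=\emptyset$, a contradiction. Hence $G\in\mathcal G(K)$.
\end{proof}

\begin{lem}\label{lem:dense}
Let $\dim X=d<\infty$, $T\in\mathcal T(X)$, $\alpha>0$, and let $S\subset\N$ have $2d+1$ elements. Then $\{f:(T,f)\in E(\alpha;S)\}$ is dense in $C(X,\R)$.
\end{lem}

\begin{proof}
Fix $f\in C(X,\R)$ and $\epsilon>0$. Choose $0<\eta\le\alpha$ such that $\rho(x,y)<\eta$ implies $|f(x)-f(y)|<\epsilon$. Choose points $a_1,\dots,a_n$ whose open $\eta/4$-balls cover $X$. There is a map $F:X\to\R^n$ that is within $\eta/4$ of
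$$x\mapsto\big(\rho(x,a_i)-\eta/2\big)_{i=1}^n$$
and satisfies the conclusion of Lemma \ref{lem:orbit} for each of the finitely many $J\subset S$ with $|J|=d+1$. For each such $J$, the continuous function $x\mapsto\max_{j\in J}\min_i|F_i(T^j(x))|$ is positive on $X$. Let $\delta>0$ be a common lower bound of these functions, and put
$$C=\{x\in X:|F_i(x)|\ge\delta\text{ for all }i\}.$$
Then
\begin{equation}\label{eq:count}
|\{j\in S:T^j(x)\notin C\}|\le d\qquad\text{for every }x\in X.
\end{equation}

The signs of $F_1,\dots,F_n$ split $C$ into disjoint nonempty closed sets $C_1,\dots,C_m$. Any two points $x,y$ of the same $C_l$ satisfy $\rho(x,y)<\eta$. Indeed, take $i$ with $\rho(x,a_i)<\eta/4$. Then $F_i(x)<0$, hence $F_i(y)<0$, and hence $\rho(y,a_i)<3\eta/4$. We can therefore choose distinct numbers $t_1,\dots,t_m$ with $|f-t_l|\le2\epsilon$ on $C_l$. By (E), there is $g\in C(X,\R)$ within $2\epsilon$ of $f$ such that $g=t_l$ on $C_l$ for every $l$.

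Suppose that $\rho(T^j(x),T^j(y))\ge\alpha$ for all $j\in S$. By \eqref{eq:count} and $|S|=2d+1$, there is $j\in S$ for which both $T^j(x)$ and $T^j(y)$ lie in $C$. Since $\alpha\ge\eta$, they lie in different sets $C_l$, so $gT^j(x)\ne gT^j(y)$. Thus $(T,g)\in E(\alpha;S)$.
\end{proof}

We can now prove \cite[Main Theorem 5.4]{Kat20} in full.

\begin{mainthm}\label{main}
Let $X$ be a compact metric space with $\dim X=d<\infty$. Assume that $X$ belongs to 0-$\mathcal{DCR}$, or merely that $\mathcal T(X)$ is dense in $C(X,X)$.
\begin{enumerate}
\item For every $\alpha>0$ and every $S\subset\N$ with $|S|=2d+1$, the set $E(\alpha;S)$ is open and dense in $C(X,X)\times C(X,\R)$.
\item There is a dense $G_\delta$-set $E\subset C(X,X)\times C(X,\R)$ such that $I^S_{T,f}$ is a trajectory-embedding for all $(T,f)\in E$ and all $S\subset\N$ with $|S|=2d+1$.
\item For any $E$ as in $(2)$ and any $(T,f)\in E$:
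\begin{enumerate}
\item $I_{T,f}:[O(T)]\cong[O(\sigma_{T,f})]$;
\item $h(T)=h(\sigma_{T,f})$;
\item $|\{i\in\N:I_{T,f}(x)_i=I_{T,f}(y)_i\}|\le2d$ whenever $x,y$ are trajectory-separated.
\end{enumerate}
\end{enumerate}
In particular, $X$ is a reconstruction space.
\end{mainthm}

\begin{proof}
(1) The complement of $E(\alpha;S)$ is the projection, along $X\times X$, of the closed set
$$\{(T,f,x,y):\rho(T^j(x),T^j(y))\ge\alpha\text{ and }fT^j(x)=fT^j(y)\text{ for all }j\in S\}.$$
So $E(\alpha;S)$ is open by (P). It is dense by Lemmas \ref{lem:generic} and \ref{lem:dense}.

(2) Let $E$ be the intersection of the countably many sets $E(1/m;S)$ with $m\ge1$ and $|S|=2d+1$. It is a dense $G_\delta$-set by Baire's theorem. If $T^j(x)\ne T^j(y)$ for all $j$ in the finite set $S$, then for some $m$ all the distances $\rho(T^j(x),T^j(y))$, $j\in S$, are at least $1/m$. Hence $I^S_{T,f}(x)\ne I^S_{T,f}(y)$ for $(T,f)\in E$.

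(3) Assertions (a) and (b) follow from Proposition \ref{prop:conseq} with $k=2d$. If (c) failed, then $2d+1$ times at which the two sequences agree would form a set $S$ contradicting (2).
\end{proof}

\section{Reconstruction for a fixed map}

The map $T$ is not perturbed in Lemma \ref{lem:dense}. We therefore also obtain the following result, which holds on every finite-dimensional $X$.

\begin{cor}\label{cor:fixed}
Let $\dim X=d<\infty$, and let $T:X\to X$ be a 0-dimensional map with $\dim P(T)\le0$. Then there is a dense $G_\delta$-set of functions $f\in C(X,\R)$ for which $I^S_{T,f}$ is a trajectory-embedding whenever $|S|=2d+1$. For these $f$, assertions {\rm (a)--(c)} of Main Theorem \ref{main} hold.
\end{cor}

\begin{proof}
The sets $\{f:(T,f)\in E(1/m;S)\}$ are open by (P) and dense by Lemma \ref{lem:dense}. Intersect them and argue as in parts (2) and (3) above.
\end{proof}

For doubly 0-dimensional $T$, this is due to Kato \cite{Kat21}, \cite[Theorem 4.2]{Kat20}. The corollary covers more maps, already on $[0,1]$. Let $\Lambda$ be the middle-thirds Cantor set, let $c$ be the Cantor function, and put
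$$T(x)=\tfrac12\big(c(x)+\operatorname{dist}(x,\Lambda)\big).$$
Every interval contains a subinterval on which $T$ is affine with slope $\pm1/2$. By induction, the same holds for $T^p$ with slope $\pm2^{-p}$. So no fiber of $T$ and no set $\Fix(T^p)$ contains an interval, and $T\in\mathcal T([0,1])$. But $T(\Lambda)=[0,1/2]$, so $T$ is not doubly 0-dimensional.

\end{document}
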